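\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tint}{\mathcal{T}_{\mathrm{int}}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\veps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optional P\'olya trees: a short proof of supremum norm contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo and Randrianarisoa proved that, in density estimation, the posterior
of an Optional P\'olya tree contracts around an $\alpha$--H\"older density at
the adaptive rate $(n^{-1}\log^2 n)^{\alpha/(1+2\alpha)}$ in supremum norm. We
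give a short, self-contained proof, which consists of two applications of one
Cauchy--Schwarz bound. It needs no conjugacy, no concentration inequality and
no description of the trees selected by the posterior. It applies to split
probabilities $\Gamma^{-l}$ for every $\Gamma>1$, whereas the original theorem
requires $\Gamma$ to be large.
\end{abstract}

\section{Introduction}

Priors built on random trees let the data decide how finely each part of the
sample space is resolved. In density estimation a standard example is the
Optional P\'olya tree (OPT) of Wong and Ma \cite{wm10}, a P\'olya tree whose
branches stop at random. Its behaviour in supremum norm is hard to reach with
the general theory of \cite{ggv00}, for reasons explained in
\cite{gn11,hrs15}. Specific arguments have been developed for ordinary and
spike--and--slab P\'olya trees \cite{c17,cm21}, for log--density priors
\cite{naulet} and for Bayesian CART \cite{cro21}; see also \cite{rr21,gkr23}
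for local rates. For OPTs, an adaptive and nearly minimax supremum norm rate is
the main theorem of Castillo and Randrianarisoa \cite{cra22}.

Their proof, the only one we know of, follows the programme of \cite{cro21} and
has three parts: posterior trees are not too deep; they contain all nodes that
carry a large Haar coefficient of the true density; and, given such a tree, the
active coefficients are accurate. The first two parts compare a tree with a
pruned or extended copy, through the conjugate form of the posterior and
Stirling--type bounds. The third uses concentration of Beta variables and
several lemmas of \cite{c17}. All three take place on an event, supplied by
Bernstein's inequality, on which every dyadic count is close to its mean.

The goal of this note is to obtain the theorem without that apparatus. Its
contributions are the following.
\begin{enumerate}
\item We prove the theorem of \cite{cra22} from one elementary inequality
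(Lemma~\ref{lem:cs}). Applied along a branch of the tree, it shows that a
posterior draw has the right averages at a suitable resolution. Applied to a
subtree, it shows that the draw oscillates little at finer resolutions.
\item The same proof gives a stronger statement. In \cite{cra22}, the decay
parameter $\Gamma$ of the prior must exceed a threshold which, in the proof,
depends on the unknown H\"older constant and lower bound of the density. Here
any $\Gamma>1$ is allowed, for instance the value $1.1$ used in the simulations
of that paper. The diverging factor in front of the rate also becomes a
constant.
\end{enumerate}

Several ingredients have precedents. The closest in strategy is the work of
Naulet \cite{naulet} on log--density priors with independent wavelet
coefficients. There too the selected coefficients are not identified: coarse
ones are shown to be accurate and fine ones to be of H\"older size, by
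arguments of testing type. The split into a projection and a remainder is used
for posteriors in \cite{gn11}. Taking the square root of an integrated
likelihood ratio is a device of Walker \cite{w04}. Bounding a denominator by
prior mass is standard \cite{ggv00}, as is changing measure from the truth to
an approximation of it (see e.g.\ \cite{han}). The factorisation of marginal
likelihoods over subtrees is in \cite{wm10}, and the cost $e^{C\log^2n}$ of
growing one branch appears in \cite{cro21,cra22}. What we add is a way of
localising these tools, through the bounds \eqref{eq:dom1} and \eqref{eq:dom2}
below, so that a single inequality handles all scales.

Section~\ref{sec:prior} describes the prior, Section~\ref{sec:rates} states the
theorem and Section~\ref{sec:disc} comments on the method. The complete proof
is in Section~\ref{sec:proofs}; it uses no result from the papers above.

\section{Dyadic trees and the OPT prior}\label{sec:prior}

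\subsection{Framework and notation}

The data $X=(X_1,\dots,X_n)$ are i.i.d.\ with density $f_0$ on $[0,1)$, and
$E_{f_0}$ is the corresponding expectation. For a function $g\ge0$, put
$\Lambda(g)=\prod_{i=1}^n g(X_i)$. If $E_\Pi$ denotes integration with respect
to a prior $\Pi$ with $X$ held fixed, the posterior is
\[
\Pi[B\given X]=\frac{E_\Pi[\ind_B\,\Lambda(f)]}{E_\Pi[\Lambda(f)]}.
\]

A \emph{node} of depth $l\ge0$ is an interval
$I=[j2^{-l},(j+1)2^{-l})\subseteq[0,1)$ with $j$ an integer. Its length is
$|I|=2^{-l}$ and its children are its two halves. Let $\psi_I$ equal $1$ on the
left half of $I$, $-1$ on the right half and $0$ elsewhere. We write
$\av{g}_I=|I|^{-1}\int_I g$, and $H_lg$ for the histogram equal to $\av{g}_I$
on each node $I$ of depth $l$.

\subsection{The prior}

Fix $\Gamma>1$ and $a>0$, and set $\Lmax=\lfloor\log_2(n/\log^2n)\rfloor$. Let
$p_l=\Gamma^{-l}$ for $l<\Lmax$ and $p_l=0$ otherwise. Attach to each node $I$,
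of depth $l$, the variables
\[
S_I\sim\operatorname{Bernoulli}(p_l),\qquad Y_I\sim\operatorname{Beta}(a,a),
\]
all of them independent. A node $I$ belongs to the tree $\cT$ if $S_A=1$ for
every node $A\supsetneq I$. It belongs to the set $\Tint$ of internal nodes if
in addition $S_I=1$. Each internal node $I$ passes the fractions $Y_I$ and
$1-Y_I$ of its mass to its left and right halves, and mass is spread uniformly
on the leaves. This produces the density
\begin{equation}\label{eq:prior}
f=\prod_{I\in\Tint}\bigl(1+(2Y_I-1)\psi_I\bigr).
\end{equation}
Its law is the OPT prior of \cite{cra22}, with split probabilities
$\Gamma^{-l}$ and parameter $a$. We use $\Pi$ for the joint law of all these
variables.

\subsection{Subtrees}\label{sec:sub}

For a node $A$ of depth between $1$ and $\Lmax$, let $f^A$ be the product of
the factors of \eqref{eq:prior} with $I\subseteq A$. Thus $f^A=f/\av{f}_A$ on
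$A$ and $f^A=1$ off $A$. If $A\notin\cT$, then $f^A=1$ everywhere. If
$A\in\cT$, then $f^A$ is a function of the variables $(S_I,Y_I)_{I\subseteq
A}$. The event $\{A\in\cT\}$ and the function $f/f^A$ depend only on the other
variables.

Let $\Pi_A$ be the prior law of $f^A$ given $A\in\cT$. Since $f^A=1$ when
$S_A=0$, for all data
\begin{equation}\label{eq:Z}
Z_A:=\int\Lambda(g)\,d\Pi_A(g)\ \ge\ q:=1-1/\Gamma.
\end{equation}

\section{Contraction in supremum norm}\label{sec:rates}

For $0<\alpha\le1$, $K\ge0$ and $\mu>0$, let $\cF(\alpha,K,\mu)$ be the set of
densities $f_0\ge\mu$ on $[0,1)$ such that $|f_0(x)-f_0(y)|\le K|x-y|^\alpha$
for all $x,y$. Put
\[
\veps_n=\bigl(n^{-1}\log^2n\bigr)^{\frac{\alpha}{1+2\alpha}}.
\]

\begin{theorem}\label{thm:main}
Let $\Pi$ be the OPT prior with parameters $\Gamma>1$ and $a>0$. For all
$0<\alpha\le1$, $K\ge0$ and $\mu>0$, there is a constant
$M=M(\alpha,K,\mu,\Gamma,a)$ such that, as $n\to\infty$,
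\[
\sup_{f_0\in\cF(\alpha,K,\mu)}
E_{f_0}\Pi\bigl[\|f-f_0\|_\infty>M\veps_n\given X\bigr]\to0.
\]
\end{theorem}

The theorem of \cite{cra22} asserts this convergence for a fixed $f_0$, for
$\Gamma$ large enough, and with an arbitrary sequence $M_n\to\infty$ in place
of $M$. It is therefore contained in Theorem~\ref{thm:main}. Note that one and
the same prior now works for all the classes $\cF(\alpha,K,\mu)$.

\section{Discussion}\label{sec:disc}

The proof accounts for the rate as follows. The mass that $f$ gives to a node
$J$ depends only on the $O(\log n)$ variables on the branch above $J$. Placing
each of them near its ideal value costs a power of $n$ in prior probability,
hence $e^{C\log^2n}$ in total. Against this, an error of order $|J|^\alpha$ in
$\av{f}_J$ is penalised by $e^{-cn|J|^{1+2\alpha}}$. The two exponents balance
when $|J|^\alpha$ is of order $\veps_n$.

Below that resolution we do not try to exclude splits. We only exclude splits
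that are large compared with the oscillation of $f_0$. For these, the penalty
pays for replacing $f_0$ locally by a constant, and what is left is the square
root of a prior probability. If the replacement is made $k$ generations above
the split, this is the probability of $k+1$ consecutive splits. In effect
$\Gamma$ becomes $\Gamma^{k+1}$, which is why its size is irrelevant.

We treat only the contraction theorem. The confidence bands of \cite{cra22}
have a radius defined from the depth of the posterior median tree, so their
analysis needs information on that depth, and we do not revisit it.

\section{Proof of the main result}\label{sec:proofs}

Throughout, $f_0\in\cF(\alpha,K,\mu)$, so that $\mu\le f_0\le1+K$, and $n$ is
large. All constants, and the meaning of `large', depend only on
$(\alpha,K,\mu,\Gamma,a)$. We say that a property of $f$ holds \emph{with high
probability} if the $E_{f_0}$--expectation of the posterior probability that it
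fails tends to $0$, uniformly in $f_0$.

Let $m$ be the largest integer with $2^m\le(n/\log^2n)^{1/(1+2\alpha)}$, and
let $\delta=2^{-m\alpha}$. Then
\begin{equation}\label{eq:m}
m\to\infty,\qquad m\le\Lmax\le\log_2n,\qquad \delta\le2\veps_n,\qquad
n\delta^22^{-m}\ge\log^2n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemmas~\ref{lem:coarse} and \ref{lem:fine} below, with high probability
\[
\|H_mf-H_mf_0\|_\infty\le C_1\delta
\qquad\text{and}\qquad
\|f-H_mf\|_\infty\le C_2\delta\,\|f\|_\infty.
\]
Since $\|H_mf_0-f_0\|_\infty\le K\delta$, these two bounds imply
\[
\|f-f_0\|_\infty\le(C_1+K)\delta+C_2\delta\bigl(1+K+\|f-f_0\|_\infty\bigr).
\]
The histogram $f$ is bounded, and $C_2\delta\le1/2$ for large $n$. Hence
$\|f-f_0\|_\infty\le M\veps_n$ with $M=4\{C_1+K+C_2(1+K)\}$. \qed

\subsection{A change of measure}

In both lemmas we bound a posterior probability by an integrated likelihood
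ratio $R$. A probability that is at most $R$ is also at most $\sqrt R$, so the
following estimate will then apply. Set $D_0=2(1+2K)^2/\mu$.

\begin{lemma}\label{lem:cs}
Let $A$ be a node with $s:=|A|^\alpha\le1/2$, and let $|\psi|\le\ind_A$. Let
$h$ be a density with $\mu\le h\le1+K$ and $|h-f_0|\le Ks\ind_A$. Let $D>0$,
and let $\nu$ be a non-random measure of finite mass $|\nu|$, carried by
functions $g\ge0$ that satisfy
\[
\int gh=1,\qquad \Bigl|\int\psi\,(g-1)\,h\Bigr|\ge Ds|A|.
\]
Then $R=\int\Lambda(g)\,d\nu(g)$ satisfies
\[
E_{f_0}\sqrt R\le2\,|\nu|^{1/2}\exp\bigl\{-(D-D_0)\,ns^2|A|/2\bigr\}.
\]
\end{lemma}

\begin{proof}
Split $\nu$ in two according to the sign of $\int\psi(g-1)h$. The square root
is subadditive and $\psi$ may be replaced by $-\psi$, so it suffices to prove
the bound without the factor $2$ when this sign is always positive.

Let $v=h(1-s\psi)$ and $t=s\int\psi h$. Then $\int v=1-t$, $v\ge\mu/2$ and
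$|f_0-v|\le(1+2K)s\ind_A$. Consequently
\begin{align*}
\int\frac{f_0^2}{v}&=1+t+\int\frac{(f_0-v)^2}{v}\le\exp\{t+D_0s^2|A|\},\\
\int gv&=1-t-s\int\psi\,(g-1)\,h\le\exp\{-t-Ds^2|A|\}.
\end{align*}
The joint density of $X$ is
$\Lambda(f_0)=\Lambda(f_0^2/v)^{1/2}\Lambda(v)^{1/2}$. The Cauchy--Schwarz
inequality on $[0,1)^n$ and Fubini's theorem therefore give
\[
\bigl(E_{f_0}\sqrt R\bigr)^2
\le\Bigl(\int\frac{f_0^2}{v}\Bigr)^n\int\Bigl(\int gv\Bigr)^nd\nu(g)
\le|\nu|\,e^{-(D-D_0)ns^2|A|}.\qedhere
\]
\end{proof}

\subsection{Coarse scales}

\begin{lemma}\label{lem:coarse}
For some constant $C_1$, with high probability
$\|H_mf-H_mf_0\|_\infty\le C_1\delta$.
\end{lemma}

\begin{proof}
Fix a node $J$ of depth $m$ and let $B_J=\{|\av{f-f_0}_J|>C_1\delta\}$.
Splitting exactly the $m$ nodes $I\supsetneq J$ gives a partition $\cP$ of
$[0,1)$ into $m+1$ nodes, one of which is $J$. Let $\bar f$ and $\bar f_0$ be
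obtained by averaging $f$ and $f_0$ on each cell of $\cP$, so that
$f=\bar f\prod_{A\in\cP}f^A$.

Let $\cG$ be the $\sigma$--field generated by $(S_I,Y_I)_{I\supsetneq J}$. It
determines $\bar f$, the event $B_J$ and the set $\cP\cap\cT$. Since the cells
are disjoint, Section~\ref{sec:sub} gives
\[
E_\Pi[\Lambda(f)\given\cG]=\Lambda(\bar f)\prod_{A\in\cP\cap\cT}Z_A.
\]
The last product equals $Z:=\prod_{A\in\cP}Z_A$ when $J\in\cT$, and by
\eqref{eq:Z} it is always at most $q^{-m-1}Z$. Thus $Z$ cancels in Bayes'
formula:
\begin{equation}\label{eq:branch}
\Pi[B_J\given X]\le q^{-m-1}\,
\frac{E_\Pi[\ind_{B_J}\Lambda(\bar f)]}{E_\Pi[\ind_{J\in\cT}\Lambda(\bar f)]}.
\end{equation}

To bound the denominator, let $y_I$ be the fraction of the $f_0$--mass of $I$
that lies in its left half. Consider the event that, for all $I\supsetneq J$,
\[
S_I=1,\qquad Y_I\ge(1-1/n)\,y_I,\qquad 1-Y_I\ge(1-1/n)(1-y_I).
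\]
The mass of each cell is then a product of at most $m$ of these fractions. So
on this event $J\in\cT$ and $\bar f\ge(1-1/n)^m\bar f_0$, whence
$\Lambda(\bar f)\ge4^{-m}\Lambda(\bar f_0)$. The conditions on $Y_I$ define a
subinterval of $[0,1]$ of length $1/n$. Its $\operatorname{Beta}(a,a)$
probability is at least $n^{-a-2}$ for large $n$, because
$\{y(1-y)\}^{a-1}\ge\{y(1-y)\}^{a}\ge(8n)^{-a}$ on its middle half. The event
therefore has prior probability at least $(\Gamma^{-m}n^{-a-2})^m$. As
$m\le\log_2n$, we deduce from \eqref{eq:branch} that, for some
$c=c(\Gamma,a)>0$,
\begin{equation}\label{eq:dom1}
\Pi[B_J\given X]\le e^{c\log^2n}\,
E_\Pi\bigl[\ind_{B_J}\Lambda(\bar f/\bar f_0)\bigr].
\end{equation}

The function $g=\bar f/\bar f_0$ is constant on each cell, so $\int gf_0=1$ and
$\int_J(g-1)f_0=\int_J(f-f_0)$. Hence Lemma~\ref{lem:cs} applies to the right
side of \eqref{eq:dom1}, with $A=J$, $s=\delta$, $\psi=\ind_J$, $h=f_0$,
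$D=C_1$ and $|\nu|\le e^{c\log^2n}$. Choosing $C_1=D_0+c+2$ and using
\eqref{eq:m}, we get
\[
E_{f_0}\Pi[B_J\given X]\le2e^{-\log^2n}.
\]
A union bound over the $2^m\le n$ nodes $J$ finishes the proof.
\end{proof}

\subsection{Fine scales}

\begin{lemma}\label{lem:fine}
For some constant $C_2$, with high probability
$\|f-H_mf\|_\infty\le C_2\delta\|f\|_\infty$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge0$ such that $\rho:=2\,\Gamma^{-(k+1)/2}<1$. (For
$\Gamma>4$ one can take $k=0$.) Let $I$ be a node of depth $l$, with
$m\le l<\Lmax$, and let $A\supseteq I$ be the node of depth $l-k$. For large
$n$ we have $l-k\ge1$ and $|A|^\alpha\le1/2$. Define
\[
G_I=\Bigl\{g:\ \Bigl|\int\psi_I\,g\Bigr|>\frac{D_0}{\mu}|A|^{1+\alpha}\Bigr\}.
\]
If $f^A\in G_I$, then $f$ is not constant on $I$, so the $k+1$ nodes from $A$
down to $I$ are all internal. In particular $A\in\cT$ in that case, and
$\Pi_A(G_I)\le\Gamma^{-(k+1)(l-k)}$. Given $A\in\cT$, the two factors in
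$\Lambda(f)=\Lambda(f^A)\Lambda(f/f^A)$ are independent under the prior, and
the second cancels in Bayes' formula. With \eqref{eq:Z}, this yields
\begin{equation}\label{eq:dom2}
\Pi[f^A\in G_I\given X]\le\Pi[f^A\in G_I\given X,\,A\in\cT]
=\frac1{Z_A}\int_{G_I}\Lambda\,d\Pi_A
\le\frac1q\int_{G_I}\Lambda\,d\Pi_A.
\end{equation}

Let $h$ equal $\av{f_0}_A$ on $A$ and $f_0$ elsewhere. Under $\Pi_A$, the
function $g$ has average $1$ on $A$ and equals $1$ off $A$. Hence $\int gh=1$
and $\int\psi_I(g-1)h=\av{f_0}_A\int\psi_Ig$, where $\av{f_0}_A\ge\mu$. So
Lemma~\ref{lem:cs} applies to the right side of \eqref{eq:dom2}, with
$\psi=\psi_I$ and $D=D_0$, and gives
\[
E_{f_0}\Pi[f^A\in G_I\given X]\le2q^{-1/2}\,\Gamma^{-(k+1)(l-k)/2}.
\]
The sum of these bounds over the $2^l$ nodes of depth $l$ and over $l\ge m$ is
$O(\rho^m)$, which tends to $0$. Thus, with high probability, none of the
events $\{f^A\in G_I\}$ occurs. In that case, on every node $I$ as above,
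\[
|H_{l+1}f-H_lf|=\frac1{|I|}\Bigl|\int\psi_If\Bigr|
=\frac{\av{f}_A}{|I|}\Bigl|\int\psi_If^A\Bigr|
\le\frac{4^kD_0}{\mu}\,2^{-l\alpha}\,\|f\|_\infty.
\]
Since $f=H_{\Lmax}f$, summing over $m\le l<\Lmax$ proves the lemma with
$C_2=4^kD_0/\{\mu(1-2^{-\alpha})\}$.
\end{proof}

\begin{remark}
The proof bounds the expectation in Theorem~\ref{thm:main} by
$2ne^{-\log^2n}+O(\rho^m)$. Since $2^m\ge n^{1/4}$ for large $n$, this is
$O(n^{-r})$ for any prescribed $r>0$ if $k$ is chosen so that
$\rho\le2^{-4r}$; the constant $M$ then depends on $r$. Also, the Beta law
entered only through the bound $n^{-a-2}$. Any law on $(0,1)$ that gives mass
at least a fixed power of $1/n$ to all subintervals of length $1/n$ can replace
it.
\end{remark}

\end{document}
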